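\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of McLean's growth bound]{A short proof of McLean's
growth bound for affine varieties and singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLean proved that wrapped Floer cohomology has growth rate at most $n$ on a
smooth affine variety of complex dimension $n$, and on any Liouville filling of
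the link of an isolated singularity of complex dimension $n$. We give a short
proof. An explicit family of submanifolds of a torus bundle produces a
Hamiltonian flow whose derivative grows at most linearly, and an averaging
argument turns this into the bound. Neither the divisor of a resolution nor the
Lagrangians have to be put into a normal form.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Algebraic geometry supplies two basic families of examples in contact and
symplectic topology. A small sphere around an isolated singular point of a
variety $B\subset\C^N$ cuts out the \emph{link} of that point, and the complex
tangencies to the link form a contact structure. A smooth affine variety
$A\subset\C^N$ inherits a symplectic form from the ambient space. McLean found an
obstruction to membership in either family. It is expressed through the growth
rate $\Gamma(L_1,L_2;\K)$ of wrapped Floer cohomology
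(Definition \ref{defn:growth}). The purpose of this paper is to give a short
proof of his theorem.

\begin{maintheorem}[McLean \cite{McL15}]\label{thm:main}
Let $M$ be a Liouville domain of dimension $2n$ satisfying one of the following
conditions:
\begin{enumerate}[label=(\alph*)]
\item $\partial M$ is contactomorphic to the link of an isolated complex
singularity;
\item the completion $\widehat M$ is symplectomorphic to a smooth affine variety.
\end{enumerate}
Then every transverse pair $L_1,L_2\subset\widehat M$ of admissible Lagrangians
satisfies $\Gamma(L_1,L_2;\K)\le n$ over every field $\K$.
\end{maintheorem}

The contactomorphism in (a) may reverse the coorientation, and nothing is assumed
about the behavior at infinity of the symplectomorphism in (b). Applied to
cotangent fibers, the theorem shows that a closed simply connected manifold $Q$
is rationally elliptic whenever its disk cotangent bundle satisfies (a) or (b).
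See \cite[Section 1]{McL15} for this and other consequences.

The proof in \cite{McL15}, which is the only one we know of, has two long parts.
First, the normal crossing divisor of a resolution is deformed until its
components are symplectically orthogonal and have compatible disk bundle
neighborhoods, and the result is compared with the original variety or link. This
part is imported from \cite{McL12,McL16,FMZ}. Second, the Lagrangians are put
into a normal form along every stratum, so that Hamiltonian chords can be shown
to be nondegenerate and then counted.

We need neither part. The first is replaced by the equations \eqref{eq:Z} and the
two-form \eqref{eq:Omega}, for which the required circle actions can be read off
directly. The second is replaced by a volume estimate. Apart from the basic
properties of Floer cohomology and elementary differential topology, we quote only
resolution of singularities and the standard construction of a K\"ahler form on a
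blow-up.

Several of the ideas come from earlier work. Wrapping by torus actions near a
normal crossing divisor goes back to Seidel \cite[Section 4]{Sei} and McLean
\cite{McL12}. From \cite[Section 4]{McL15} we take the idea of wrapping inside a
compact set and discarding the remaining chords by their action. Lemma
\ref{lem:average} is the Crofton inequality for Lagrangian tomographs of
\c{C}ineli, Ginzburg and G\"urel \cite{CGG}, who also observed that it applies to
polynomial growth. It was used for wrapped Floer homology in \cite{Fer}, and
related polynomial estimates appear in \cite{FLS,BG}. The closest precedent for
Section \ref{sec:divisors} is the work of Fern\'andez de Bobadilla and Pe{\l}ka
\cite{FP}. They put a fiberwise symplectic form on A'Campo's model \cite{AC} of a
degeneration and use parallel transport to reach ``radius zero''. Our space $Z_0$
plays the same role for a divisor complement, but its smooth structure needs no
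separate construction. The form \eqref{eq:Omega} is a minimal coupling form
\cite{Ste}, and Lemma \ref{lem:moser} is a version of the Moser argument of
Eliashberg and Gromov \cite{EG}. What we add is the family \eqref{eq:Z}, which we
have not found in the literature, and the resulting proof.

\section{Definitions and Standard Properties}

\subsection{Liouville Domains and Floer Cohomology}

We use the sign conventions of \cite{AS,McL15}. Let $(M,\theta)$ be a Liouville
domain of dimension $2n$ and put $\alpha_M=\theta|_{\partial M}$. On the end
$[1,\infty)\times\partial M$ of $\widehat M$ we have $\theta=r\alpha_M$. An
\textbf{admissible Lagrangian} $L_i\subset\widehat M$ is a properly embedded,
oriented, spin Lagrangian which is tangent to $\partial_r$ on the end and
satisfies $\theta|_{L_i}=df_i$ for a function $f_i$ vanishing outside $M$. Fix a
transverse pair $L_1,L_2$ and a field $\K$.

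Hamiltonian vector fields are defined by $\iota_{X_H}d\theta=-dH$, and $\phi^H_t$
denotes the flow. A Hamiltonian $H:[0,1]\times\widehat M\to\R$ is
\textbf{admissible of slope} $\lambda>0$ if $H-\lambda r$ is constant outside a
compact set. A \textbf{chord} of $H$ is a trajectory $x:[0,1]\to\widehat M$ from
$L_1$ to $L_2$. It is \textbf{nondegenerate} if $\phi_1^H(L_1)$ is transverse to
$L_2$ at $x(1)$, and its \textbf{action} is
\[
\mathcal A(x)=f_2(x(1))-f_1(x(0))+\int_0^1\big(H_t(x(t))-\theta(\dot x(t))\big)\,dt .
\]
A chord lying in a part of the end where $H=h(r)$ has action $h(r)-rh'(r)$. This
expression is nonincreasing in $r$ when $h$ is convex.

The lengths of the Reeb chords from $L_1\cap\partial M$ to $L_2\cap\partial M$
form a closed nowhere dense set $\mathcal S\subset(0,\infty)$. We only use slopes
outside $\mathcal S$. For these the chords of $H$ lie in a compact set, and they
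all become nondegenerate after a $C^\infty$ small compactly supported
perturbation. We need the following standard properties of Floer cohomology over
$\K$ (see \cite{AS,Rit}).
\begin{enumerate}[label=(HF\arabic*)]
\item\label{hf1} If all chords of $H$ are nondegenerate, they form a basis of a
complex with cohomology $HF^*(H)$.
\item\label{hf2} There is a continuation map $HF^*(H)\to HF^*(H')$ whenever the
slope of $H$ is at most that of $H'$. These maps are functorial, so $HF^*(H)$
depends only on the slope.
\item\label{hf3} If $H\le H'$ everywhere, the continuation map is induced by a
chain map sending each chord $x$ to a linear combination of chords of action at
least $\mathcal A(x)$.
\end{enumerate}

\begin{defn}\label{defn:growth}
Let $HW^*$ be the direct limit of the groups $HF^*(H)$ as the slope tends to
infinity. For $\lambda\notin\mathcal S$ let $a(\lambda)$ be the rank of
$HF^*(H)\to HW^*$, where $H$ has slope $\lambda$. The \textbf{growth rate} is
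\[
\Gamma(L_1,L_2;\K)=\limsup_{\lambda\to\infty}\frac{\log a(\lambda)}{\log\lambda}.
\]
\end{defn}

The function $a$ is nondecreasing. Hence $\Gamma$ is unchanged if we rescale
$\lambda$ or extend $a$ monotonically over $\mathcal S$, and so it agrees with the
growth rate defined in \cite{McL15}.

\subsection{Slow Functions}

\begin{defn}\label{defn:slow}
A smooth function $G$ on a symplectic manifold is \textbf{slow} if $dG$ has
compact support, disjoint from the boundary, and there is a constant $c$ with
$\|D\phi^G_\tau\|\le c(1+|\tau|)$ for all $\tau\in\R$.
\end{defn}

The flow is the identity outside the compact set $\supp dG$, so the condition
does not depend on a Riemannian metric and only involves a neighborhood of that
set. In particular, slowness survives when we push $G$ forward by an open
symplectic embedding and extend it smoothly by locally constant values. It also
survives when we multiply the symplectic form by a nonzero locally constant
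function, since this only rescales time.

\section{Sketch of the Proof of Main Theorem \ref{thm:main}}

\textbf{Step 1} (Section \ref{sec:bounds}). Suppose that $\widehat M$ carries a
compactly supported slow function $G$ equal to $1$ near $M$. We wrap by
$\lambda(1-G)$. The chords that matter correspond to intersections of $L_1$ with a
piece of $\phi^G_\lambda(L_2)$ of volume $O(\lambda^n)$. After a suitable small
perturbation there are $O(\lambda^n)$ of them.

\textbf{Step 2} (Section \ref{sec:divisors}). We construct slow functions on the
complement of a normal crossing divisor $\bigcup D_i$ in a K\"ahler manifold. Let
$\sigma_i$ be a section cutting out $D_i$. Introduce a unit vector $u_i$ and a
number $t_i>0$, subject to $\sigma_i=\rho(t_i)u_i$, where $\rho$ vanishes exactly
on $(0,1]$. Away from $D_i$ this equation determines $u_i$ and $t_i$. Over $D_i$
it leaves them free, so $D_i$ is replaced by a bundle of annuli. The rotations of
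the different $u_i$ commute and their moment maps are multiples of the $t_i$. This
makes suitable functions of the $t_i$ slow. Adding a small positive function to
$\rho$ turns the model back into the divisor complement.

\textbf{Step 3} (Section \ref{sec:proof}). Resolution of singularities puts both
links and affine varieties into the setting of Step 2.

\section{Bounding the Growth Rate by a Slow Function}\label{sec:bounds}

The aim of this section is the following estimate.

\begin{theorem}\label{thm:bound}
If there is a compactly supported slow function $G:\widehat M\to[0,1]$ equal to
$1$ near $M$, then $a(\lambda)=O(\lambda^n)$. In particular
$\Gamma(L_1,L_2;\K)\le n$.
\end{theorem}

We need two lemmas. The first contains all the Floer theory in this paper.

\begin{lemma}\label{lem:count}
Let $H,H^+$ be admissible Hamiltonians with slopes
$\lambda,\lambda^+\notin\mathcal S$ and with $H+1\le H^+$. Suppose that every
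chord of $H^+$ has action less than $b$, and that $H$ has at most $m$ chords of
action $\le b$, all nondegenerate. Then $a(\lambda)\le m$.
\end{lemma}

\begin{proof}
Make all chords of $H$ and $H^+$ nondegenerate by perturbations supported in a
fixed compact set. As the perturbations tend to zero, the new chords subconverge
to old ones, and at most one new chord is close to a given nondegenerate old
chord. So for small perturbations we still have $H\le H^+$, all chords of $H^+$
still have action less than $b$, and at most $m$ chords of $H$ have action
$\le b$. The chain map in \ref{hf3} kills every other chord of $H$, so its rank is
at most $m$. The map $HF^*(H)\to HW^*$ factors through the induced map on
cohomology.
\end{proof}

Fix a Riemannian metric on $\widehat M$. For functions $F_1,\dots,F_k$ and
$v\in\R^k$ write $F_v=\sum v_jF_j$.

\begin{lemma}[cf.\ \cite{CGG}]\label{lem:average}
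Let $U\subset\widehat M$ be a relatively compact open set, and let
$F_1,\dots,F_k$ be compactly supported functions whose differentials span the
cotangent space at each point of $\overline U$. For every sufficiently small
closed ball $\B\subset\R^k$ centered at $0$ there is a constant $c$ with the
following property. For each $n$-dimensional submanifold $\Sigma\subset U$ of
finite volume there is $v\in\B$ such that $\phi_1^{F_v}(L_1)$ meets $\Sigma$
transversally and in at most $c\vol(\Sigma)$ points.
\end{lemma}

\begin{proof}
Put $\Psi(p,v)=\phi_{-1}^{F_v}(p)$. The derivative $\partial_v\Psi$ is surjective
on $\overline U\times\{0\}$, and hence on $\overline U\times\B$ if $\B$ is small.
Therefore
\[
E=\{(p,v)\in\Sigma\times\operatorname{int}\B:\ \Psi(p,v)\in L_1\}
\]
is a manifold of dimension $k$ and $E\to\Sigma$ is a submersion. Since
$\overline U\times\B$ is compact and $L_1$ is properly embedded, there is a
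constant $c_1$, independent of $\Sigma$, such that the fibers of $E\to\Sigma$ have
volume at most $c_1$ and every unit tangent vector of $\Sigma$ has a lift of
length at most $c_1$ at each point of the fiber. The coarea formula gives
$\vol(E)\le c_1^{n+1}\vol(\Sigma)$. The other projection $E\to\B$ does not
increase lengths, so the area formula gives
\[
\int_\B\#\big(\phi_1^{F_v}(L_1)\cap\Sigma\big)\,dv\le\vol(E)\le c_1^{n+1}\vol(\Sigma).
\]
The integrand is at most its mean on a set of positive measure. By Sard's theorem
this set contains a regular value of $E\to\B$, and for a regular value the
intersection is transverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Choose $R>1$ and an open set $U\supset\supp G$ whose closure lies in
$M_R:=M\cup\{r<R\}$. Choose $F_1,\dots,F_k$ as in Lemma \ref{lem:average},
supported in $M_R$. Take $\B$ so small that for all $v\in\B$ we have $|F_v|\le1$
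and $|\theta(X_{F_v})|\le1$, and every trajectory of $F_v$ of duration $1$ which
meets $\supp G$ stays in $U$.

Let $q(r)\ge0$ be a convex function which vanishes for $r\le R$ and equals
$\kappa r-\frac12$ for large $r$, where $\kappa=1/(2R+2)$. Then
$q-rq'\ge-\frac12$. Put
\[
K=1-G+q(r),
\]
where functions of $r$ are extended by zero over $M$. Since $K$ vanishes near $M$,
there is a convex function $q^+(r)\ge K$ which also vanishes near $M$ and is
linear at infinity, with slope $\kappa^+$ say. Set $b=3+\max|f_1|+\max|f_2|$, and
let $\lambda>2b$ be such that $\kappa\lambda,\kappa^+\lambda\notin\mathcal S$.

The submanifold $\Sigma_\lambda=\phi^G_\lambda(L_2\cap U)\subset U$ has volume
$O(\lambda^n)$ because $G$ is slow. By Lemma \ref{lem:average} there is $v\in\B$
such that $\phi_1^{F_v}(L_1)$ meets $\Sigma_\lambda$ transversally in
$O(\lambda^n)$ points. Define
\[
H_t=\lambda K+F_v\circ\phi^{\lambda K}_{-t},\qquad H^+=\lambda q^+(r)+2 .
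\]
These are admissible of slopes $\kappa\lambda$ and $\kappa^+\lambda$, and
$H+1\le H^+$. Every chord of $H^+$ has action less than $b$: those in $M$ are
constant, and on the end we have $q^+-r(q^+)'\le0$.

The flow of $H$ is $\phi_t^{\lambda K}\circ\phi_t^{F_v}$. Let $x$ be a chord of
$H$ and put $y=x(0)$. There are three cases.

\emph{Case 1}: $y\notin M_R$. Then $x$ stays where $H=\lambda(1+q(r))$, so
$\mathcal A(x)\ge\lambda/2>b$.

\emph{Case 2}: $y\in M_R$ and the path $\phi_t^{F_v}(y)$, $0\le t\le1$, misses
$\supp G$. Then $K=1$ near this path. So $x$ is this path, $H=\lambda+F_v$ along
it, and $\mathcal A(x)>\lambda-b>b$.

\emph{Case 3}: the path $\phi_t^{F_v}(y)$ meets $\supp G$. Then
$p=\phi_1^{F_v}(y)$ lies in $U$, where
$\phi_1^{\lambda K}=\phi^G_{-\lambda}$. Hence
$p\in\phi_1^{F_v}(L_1)\cap\Sigma_\lambda$. The point $p$ determines $x$, and
transversality at $p$ says that $x$ is nondegenerate.

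Lemma \ref{lem:count} now gives $a(\kappa\lambda)=O(\lambda^n)$. The allowed
values of $\lambda$ are dense in $(2b,\infty)$ and $a$ is nondecreasing, so the
theorem follows.
\end{proof}

\section{Slow Functions and Normal Crossing Divisors}\label{sec:divisors}

We write $d^cf=-df\circ J$. Thus $f$ is strictly plurisubharmonic exactly when
$dd^cf$ is a K\"ahler form, and $df\wedge d^cf$ is a semipositive $(1,1)$-form for
every real function $f$.

Let $(X,\omega)$ be a compact K\"ahler manifold, possibly with boundary. Let
$D=D_1\cup\dots\cup D_l$ be a simple normal crossing divisor disjoint from
$\partial X$. Put $V=X\setminus D$, and let $C\subset V$ be a compact set
containing $\partial X$. In this section we prove:

\begin{theorem}\label{thm:slow}
Let $\psi,\varphi$ be strictly plurisubharmonic functions on $V$. Suppose that
$dd^c\psi=\omega|_V$, and that $\varphi-\psi$ vanishes near $C$ and tends to
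$+\infty$ at $D$. Then $(V,dd^c\varphi)$ carries a compactly supported slow
function with values in $[0,1]$ which equals $1$ near $C$.
\end{theorem}

We begin by describing the model. Let $\sigma_i$ be the section of
$\mathcal O(D_i)$ defining $D_i$. Choose Hermitian metrics so that
$|\sigma_i|\le1$ everywhere and $|\sigma_i|=1$ on an open neighborhood $W$ of $C$.
Put $y_i=\log|\sigma_i|$. Let $P\to X$ be the principal $U(1)^l$ bundle of tuples
$(x,u_1,\dots,u_l)$, where $u_i$ is a unit vector in $\mathcal O(D_i)_x$, and let
$\xi_i$ generate the rotation of $u_i$. The Chern connections give invariant real
$1$-forms $\alpha_i$ on $P$ with the following properties:
\begin{itemize}
\item $\alpha_i(\xi_j)$ is $1$ if $i=j$ and $0$ otherwise;
\item $d\alpha_i$ is the pullback of a real $(1,1)$-form $\Theta_i$ on $X$;
\item the section $u_i=\sigma_i/|\sigma_i|$ pulls $\alpha_i$ back to $d^cy_i$ on
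$X\setminus D_i$.
\end{itemize}

Choose a smooth function $\rho$ on $(0,\infty)$ with $\rho=0$ on $(0,1]$,
$\rho'>0$ on $(1,\infty)$ and $\rho(2)=1$. Put $\rho_s(t)=\rho(t)+st$, and for
$s\ge0$ define
\begin{equation}\label{eq:Z}
Z_s=\big\{(x,u,t)\in P\times(0,\infty)^l:\ \sigma_i(x)=\rho_s(t_i)\,u_i
\ \text{ for all } i\big\}.
\end{equation}
Note that $t_i\le2$ on $Z_s$. Fix $\delta>0$ so small that
$\omega+\delta\sum t_i\Theta_i$ is positive on $X$ for all $t\in[0,2]^l$. On
$P\times(0,\infty)^l$ consider the closed form
\begin{equation}\label{eq:Omega}
\Omega=\omega+\delta\,d\Big(\sum_i t_i\alpha_i\Big).
\end{equation}

The proof of Theorem \ref{thm:slow} uses three lemmas.

\begin{lemma}\label{lem:model}
For every $s\ge0$ the equations \eqref{eq:Z} cut out $Z_s$ transversally, and
$\Omega$ is symplectic on $Z_s$. For $s>0$, projection to $X$ identifies
$(Z_s,\Omega)$ with $(V,dd^c\psi_s)$, where $\psi_s$ is strictly plurisubharmonic,
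$\psi_s\le\psi$, and $\psi_s=\psi$ on $W$.
\end{lemma}

\begin{proof}
Fix $(x,u,t)\in Z_s$. Let $I=\{i:x\in D_i\}$ and $D_I=\bigcap_{i\in I}D_i$, with
$D_\emptyset=X$. Let $T$ be the inverse of the function $\log\rho_s$, taken on the
interval where $\rho_s>0$. Then $T>0$ and $T'>0$.

For $j\notin I$, the $j$th equation is equivalent near our point to
\[
u_j=\sigma_j/|\sigma_j|,\qquad t_j=T(y_j).
\]
It simply eliminates $u_j$ and $t_j$. For $i\in I$ we have $\rho_s(t_i)=0$, which
forces $s=0$ and $t_i\le1$. So $\rho_s'(t_i)=0$ as well, and the linearization of
the $i$th equation is $d\sigma_i(\dot x)=0$. These conditions are independent
because $D$ has normal crossings. This proves transversality. It also shows that a
tangent vector to $Z_s$ is specified by a free choice of $\dot x\in T_xD_I$ and of
the values of $dt_i$ and $\alpha_i$ for $i\in I$. In these coordinates
\[
\Omega=\Big(\omega+\delta\sum_{i=1}^l t_i\Theta_i
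+\delta\sum_{j\notin I}T'(y_j)\,dy_j\wedge d^cy_j\Big)\Big|_{T_xD_I}
+\delta\sum_{i\in I}dt_i\wedge\alpha_i .
\]
The form in parentheses is a positive $(1,1)$-form, so it is nondegenerate on the
complex subspace $T_xD_I$. The last sum is nondegenerate in the remaining
coordinates. Hence $\Omega$ is symplectic on $Z_s$.

If $s>0$ then $I$ is always empty, so $Z_s$ is a graph over $V$ and $\Omega$ is a
K\"ahler form on $V$. It equals $dd^c\psi_s$ for
\[
\psi_s=\psi+\delta\sum_i\int_0^{y_i}T(y)\,dy .
\]
Finally $y_i\le0$, with equality on $W$, which gives the last two assertions.
\end{proof}

\begin{lemma}\label{lem:hamiltonian}
Let $g:\R\to[0,1]$ be smooth, with $g=0$ on $(-\infty,\frac13]$ and $g=1$ on
$[\frac23,\infty)$. Then $G=\prod_i g(t_i)$ is a compactly supported slow function
on $(Z_0,\Omega)$, and $G=1$ over $W$.
\end{lemma}

\begin{proof}
The support of $G$ lies in the compact set $Z_0\cap\{t\in[\frac13,2]^l\}$. Over
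$W$ every $t_i$ equals $2$, so $G=1$.

On $\{t_i<1\}$ the $i$th equation reads $\sigma_i(x)=0$, and no equation involves
$u_i$. So $\xi_i$ is tangent to $Z_0$ there, and
$\iota_{\xi_i}\Omega=-\delta\,dt_i$. The function
$\nu_i(t)=\delta^{-1}\partial G/\partial t_i$ is supported in $\{t_i<1\}$.
Therefore $X_G=\sum\nu_i\xi_i$, and
\[
\phi^G_\tau(x,u,t)=\Big(x,\ \big(e^{\sqrt{-1}\,\tau\nu_i(t)}u_i\big)_{i},\ t\Big).
\]
This formula defines a flow on all of $P\times(0,\infty)^l$. For a
$U(1)^l$-invariant metric, its derivative is the map
\begin{equation}\label{eq:derivative}
w\longmapsto w+\tau\sum_i d\nu_i(w)\,\xi_i
\end{equation}
followed by an isometry. Hence $G$ is slow.
\end{proof}

\begin{lemma}\label{lem:moser}
Let $\varphi_0,\varphi_1$ be strictly plurisubharmonic functions on $V$ such that
$\eta=\varphi_1-\varphi_0$ vanishes near $C$ and tends to $+\infty$ at $D$. Then
there is a symplectic embedding $(V,dd^c\varphi_0)\to(V,dd^c\varphi_1)$ which is
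the identity near $C$.
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$ let $\nabla_\tau$ be the gradient for the K\"ahler form
$\omega_\tau=dd^c(\varphi_0+\tau\eta)$. The vector field
$Y_\tau=-\nabla_\tau\eta$ vanishes near $C$ and satisfies
$\iota_{Y_\tau}\omega_\tau=-d^c\eta$. The function $\eta$ does not increase along
its trajectories and has compact sublevel sets. So the flow exists on all of $V$
for $\tau\in[0,1]$. Since
$\partial_\tau\omega_\tau+\mathcal L_{Y_\tau}\omega_\tau=0$, the time one map
pulls $\omega_1$ back to $\omega_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Regard $s\in\R$ as one more variable in \eqref{eq:Z}. By Lemma \ref{lem:model},
near $Z_0$ the equations define a manifold $\mathcal Z$ on which $s$ is a
submersion, and the pullback of $\Omega$ is nondegenerate on the level sets of
$s$. So there is a unique vector field $Y$ on $\mathcal Z$ with
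$\iota_Y\Omega=0$ and $ds(Y)=1$. Its flow preserves $\Omega$, because $\Omega$ is
closed. Over $W$ we have $\alpha_i=d^cy_i=0$ on $\mathcal Z$. There $\Omega$ is
the pullback of $\omega$, and so the flow does not move the point $x\in W$.

Let $G$ be the function from Lemma \ref{lem:hamiltonian}. For small $s>0$, the
time $s$ flow of $Y$ is defined on a relatively compact neighborhood of $\supp G$
in $Z_0$. It embeds this neighborhood symplectically in $Z_s=(V,dd^c\psi_s)$.
Since $\varphi-\psi_s\ge\varphi-\psi$, with equality on $W$, Lemma
\ref{lem:moser} embeds $(V,dd^c\psi_s)$ in $(V,dd^c\varphi)$. The composition
covers the identity near $C$. Push $G$ forward by it and extend by zero.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

By Theorem \ref{thm:bound}, it suffices to find a compactly supported slow
function $\widehat M\to[0,1]$ equal to $1$ near $M$. We obtain it from Theorem
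\ref{thm:slow} with $\varphi=|z|^2/4$, so that $dd^c\varphi$ is the standard
symplectic form of $\C^N$. We use two classical facts.

\begin{enumerate}[label=(R\arabic*)]
\item\label{r1} (Hironaka \cite{Hir}.) Let $Y$ be a smooth complex variety,
$S\subset Y$ a compact subvariety, and $X_0\subset Y$ a closed subvariety of pure
dimension such that $X_0\setminus S$ is smooth and dense in $X_0$. After finitely
many blow-ups of $Y$ along smooth centers lying over $S$, the strict transform of
$X_0$ is smooth, and the preimage of $S$ in it is a simple normal crossing
divisor.
\item\label{r2} (\cite[Proposition 3.24]{Voi} and its proof.) Let $(Y,\omega_Y)$
be a K\"ahler manifold and $S$ a compact complex submanifold of positive
codimension. There is a smooth function $h$ on $Y\setminus S$, vanishing outside a
prescribed compact neighborhood of $S$ and tending to $-\infty$ at $S$, such that
$\omega_Y+dd^ch$ extends to a K\"ahler form on the blow-up of $Y$ along $S$.
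\end{enumerate}
The function $h$ in \ref{r2} is a small positive multiple of $\log|\sigma|$, where
$\sigma$ defines the exceptional divisor and the metric is suitably chosen. Note
that $h$ is bounded above.

\subsection{Isolated Complex Singularities}

Let $B\subset\C^N$ have an isolated singularity at $0$. Choose $\epsilon$ so small
that $V=B\cap\{0<|z|\le\epsilon\}$ is smooth and $\varphi|_V$ has no critical
points \cite[Corollary 2.8]{Mil}. The link is $C=\partial V$, with contact form
$\alpha=d^c\varphi|_C$.

Take a Zariski neighborhood of $0$ in $\C^N$ containing no other singular point of
$B$. Blow up the origin, and then apply \ref{r1} with $S$ the exceptional divisor.
Let $X$ be the part of the strict transform of $B$ lying over $\{|z|\le\epsilon\}$,
and let $D\subset X$ be the preimage of $0$. Then $X\setminus D=V$. Applying
\ref{r2} to the successive blow-ups gives functions $h_1,\dots,h_m$, vanishing near
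$C$, such that for
\[
\psi=\varphi+h_1+\dots+h_m
\]
the form $dd^c\psi$ extends from $V$ to a K\"ahler form on $X$. Each $h_j$ is
bounded above and $h_1\to-\infty$ at the origin. So Theorem \ref{thm:slow}
applies. It gives a compactly supported slow function $G:V\to[0,1]$ equal to $1$
near $C$.

It remains to move $G$ to $\widehat M$. The Liouville field of $d^c\varphi$ on $V$
is $\nabla\varphi$, and $0<|\nabla\varphi|^2\le\varphi$. So every forward
trajectory reaches $C$, and no backward trajectory reaches the origin in finite
time. The flow therefore identifies $(V,d^c\varphi)$ with
$((0,1]\times C,r\alpha)$. Choose $r_0>0$ with $\supp G\subset\{r>r_0\}$.

Let $\Phi:C\to\partial M$ be a contactomorphism, and write
$\Phi^*\alpha_M=\gamma\alpha$ with $\gamma$ nowhere zero. For a constant
$\Lambda>\max|\gamma|/r_0$, the map
\[
[r_0,1]\times C\to(1,\infty)\times\partial M,\qquad
(r,p)\mapsto\big(\Lambda r/|\gamma(p)|,\ \Phi(p)\big)
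\]
is an embedding which pulls $\theta$ back to
$\operatorname{sign}(\gamma)\Lambda r\alpha$. So it multiplies the symplectic form
by a nonzero locally constant function. Push $1-G$ forward by this map. Extend it
by $1$ on the inner side of the image, which contains $M$, and by $0$ on the outer
side. The result is the required slow function. This proves case (a).

\subsection{Smooth Affine Varieties}

Let $\Phi:\widehat M\to A\subset\C^N$ be a symplectomorphism. Put $V=A$ and
$C=\Phi(M)$.

We first need a K\"ahler form on $\C\P^N$ which is standard near $C$. Take
$c>R>\max_C\varphi$. Choose a diffeomorphism $k:[0,\infty)\to[0,c)$ with $k(y)=y$
for $y\le R$ and $k(y)=cy/(1+y)$ for large $y$, and put
$\chi(y)=\int_0^yk(w)w^{-1}dw$. Relative to the standard form on $\C^N$, the form
$dd^c\chi(\varphi)$ has eigenvalues $k(\varphi)/\varphi$ and $k'(\varphi)$, so it
is K\"ahler. We have $\chi(\varphi)=\varphi$ near $C$. Outside a compact set
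$\chi(\varphi)=c\log(1+\varphi)+\text{const}$, which is a Fubini--Study potential.
So the form extends to a K\"ahler form on $\C\P^N$.

Apply \ref{r1} to the closure of $A$ in $\C\P^N$, with $S$ the hyperplane at
infinity. We get a smooth compactification $X$ of $A$ such that $D=X\setminus A$
is a simple normal crossing divisor. Applying \ref{r2} to the successive blow-ups
gives functions $h_1,\dots,h_m$, vanishing near $C$, such that for
\[
\psi=\chi(\varphi)+h_1+\dots+h_m
\]
the form $dd^c\psi$ extends from $A$ to a K\"ahler form on $X$. Since $\chi$ grows
logarithmically and the $h_j$ are bounded above, $\varphi-\psi\to+\infty$ at $D$.
Theorem \ref{thm:slow} gives a compactly supported slow function $G:A\to[0,1]$
equal to $1$ near $C$, and $G\circ\Phi$ is the required function on $\widehat M$.
This proves case (b) and completes the proof of Main Theorem \ref{thm:main}. \qed

\begin{remark}
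The argument also gives the finer bound in terms of the divisor which is obtained
in \cite[Sections 5 and 6]{McL15}. Suppose that at most $d$ components of the
divisor $D$ above pass through any one point. If $d\nu_i\neq0$ at a point of
$Z_0$, then $t_i<1$ and so $x\in D_i$. Hence \eqref{eq:derivative} is the identity
plus $\tau$ times a map of rank at most $d$, and the flow expands $n$-dimensional
volumes by a factor $O(|\tau|^d)$. Slowness entered Theorem \ref{thm:bound} only
through $\vol(\Sigma_\lambda)$, so $a(\lambda)=O(\lambda^d)$.
\end{remark}

\end{document}
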